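\documentclass[11pt]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\setcitestyle{authoryear,round}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\ltwo}[1]{\|#1\|_{2}}
\newcommand{\lS}[1]{\|#1\|_{\boldsymbol{\Sigma}}}
\newcommand{\lSi}[1]{\|#1\|_{\boldsymbol{\Sigma}^{-1}}}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\def\EE{{\mathbb E}}\def\PP{{\mathbb P}}\def\RR{{\mathbb R}}\def\II{{\mathbb I}}
\def\calE{{\mathcal E}}\def\calB{{\mathcal B}}\def\calF{{\mathcal F}}
\def\X{{\mathbf X}}\def\g{{\mathbf g}}\def\e{{\mathbf e}}\def\z{{\mathbf z}}
\def\w{{\mathbf w}}\def\bv{{\mathbf v}}\def\bH{{\mathbf H}}
\def\bSigma{{\boldsymbol{\Sigma}}}\def\Bbeta{{\boldsymbol{\beta}}}
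\def\Balpha{{\boldsymbol{\alpha}}}\def\hBbeta{\widehat{\boldsymbol{\beta}}}
\def\eps{\varepsilon}
\allowdisplaybreaks

\begin{document}
\title{Online Quantile Regression without Tuning:\\ The Offline Rate in One Pass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study linear quantile regression on a data stream, with an unknown horizon and memory for only a few vectors. Shen, Xia and Zhou showed that sub-gradient descent attains a squared error of order $d/t$ for Gaussian covariates and integrable noise. Their stepsizes depend on unknown model constants and on an unobservable switching time, and their bound exceeds the minimax rate by the condition number of the design. We give a one-pass method that has no tuning parameter and stores $O(d+\log t)$ numbers. It needs sub-Gaussian covariates, atomless noise and a growth condition on the risk, but no moment of the noise. The initial error is forgotten geometrically fast. After an explicit burn-in, the squared prediction error is of order $\tau(1-\tau)b^2\{d+\log(1/\delta)\}/t$ with probability $1-\delta$, where $1/b$ measures the noise density at the $\tau$-th quantile. This bound contains no condition number and is minimax optimal jointly in $\tau$, $b$, $d$, $\delta$ and $t$. It holds uniformly over an infinite horizon after adding an iterated logarithm. When the noise density is Lipschitz, the same method on a finer time grid has the first-order expansion of the offline estimator whenever $d/t\to0$.
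\end{abstract}

\section{Introduction}
\label{sec:intro}

An online method sees each observation once and must hold an estimate at all times, whereas an offline method may keep the sample and revisit it. The natural test of an online method is how much accuracy it gives up for its savings in memory and time. We consider this question for independent and identically distributed observations from the linear quantile model
\begin{equation}
Y_t=\X_t^\top\Bbeta^*+\xi_t,\qquad \PP(\xi_t<0\mid\X_t)=\tau,\qquad t=1,2,\dots,
\label{eq:model}
\end{equation}
where $\Bbeta^*\in\RR^d$ is unknown and $\tau\in(0,1)$ is given. Write $\bSigma=\EE\X\X^\top$ and $\lS{\bv}^2=\bv^\top\bSigma\bv$. Suppose that the eigenvalues of $\bSigma$ lie in $[C_l,C_u]$, and put $\kappa=C_u/C_l$. If the conditional density of the noise is regular and at least $1/b_0$ near zero, the offline estimator of \citet{koenker1978} has an asymptotic squared $\bSigma$-error of order at most $\tau(1-\tau)b_0^2d/t$, however large $\kappa$ is \citep{koenker2005}.

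The closest earlier work is \citet{shen2024}. They take $\X\sim N(\mathbf 0,\bSigma)$ and $\gamma=\EE|\xi|<\infty$, and they assume that the conditional density is at least $1/b_0$ on $[-8\sqrt\kappa\gamma,8\sqrt\kappa\gamma]$. Their Theorem~1 runs sub-gradient descent with geometrically decaying stepsizes until the error reaches the noise level, and with stepsizes of order $b_0/(C_lt)$ afterwards. After $O(d\log(\ltwo{\Bbeta_0-\Bbeta^*}/\gamma))$ steps it gives
\begin{equation}
\ltwo{\Bbeta_t-\Bbeta^*}^2\lesssim \kappa\cdot\frac{b_0^2\,d}{C_l\,t}\qquad\text{with probability at least }1-te^{-cd}.
\label{eq:sxz}
\end{equation}
To run this scheme one must know $C_l$, $C_u$, $b_0$, a bound on the initial error, and the time at which the error falls to the noise level. The bound is larger than the offline one by the factor $\kappa/\{\tau(1-\tau)\}$, and it says nothing once $t>e^{cd}$.

Other work addresses some of these points in related settings. For least squares, \citet{shen2026} allow an infinite horizon, with known constants and with the factor $\kappa$ still present. \citet{chen2025} and \citet{pham2025} prove time-uniform bounds of order $(\log\log t)/t$ for tuned stochastic gradient descent on strongly convex objectives. \citet{pesme2020} treat the absolute loss under oblivious outliers and a Gaussian design. Averaging the iterates \citep{polyak1992} gives asymptotic normality in online quantile regression \citep{lee2025}. \citet{wei2026} obtain finite-sample Gaussian approximations for heavy-tailed covariates; they assume a locally Lipschitz density and a suitably chosen stepsize, and their bounds depend polynomially on $1/\delta$. The offline expansion is also attained with quadratic memory by \citet{chen2019}, and with several passes over a stored sample by \citet{chen2026}. Stochastic optimization without known problem constants is studied by \citet{carmon2022}, \citet{ivgi2023} and \citet{attia2024}. Their guarantees for general convex problems are of order $t^{-1/2}$ up to logarithmic factors.

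These results leave three questions. Can the initial error be forgotten geometrically fast when no model constant is known? Can the condition number be removed without storing a matrix or assuming a smooth density? Is any efficiency lost relative to the offline estimator when $d$ grows with $t$? Our contributions are as follows.

\begin{enumerate}[1.]
\item We give a method whose only inputs are $\tau$ and an arbitrary starting point. It stores $O(d+\log t)$ numbers and does that much work per observation. Under weaker assumptions than those behind \eqref{eq:sxz}, it converges linearly and then at the rate $d/t$ (Theorem~\ref{thm:main}, parts 1 and 2).
\item After an explicit burn-in, its squared error is of order $\tau(1-\tau)b^2\{d+\log(1/\delta)\}/t$, with no factor $\kappa$ and no price for adaptation (Theorem~\ref{thm:main}, part 3). Proposition~\ref{prop:lower} gives a matching lower bound, and Corollary~\ref{cor:uniform} covers an infinite horizon.
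\item For a Lipschitz density, a finer time grid gives the offline first-order expansion under the sole dimension condition $d/t\to0$ (Theorem~\ref{thm:eff}).
\end{enumerate}

The method is assembled from known devices. Its inner loop is scalar AdaGrad \citep{streeter2010,duchi2011}. Restarting in shrinking balls goes back to \citet{hazan2014} and \citet{juditsky2014}. Adjusting a radius by the length of the last step is the classical trust-region idea \citep{conn2000}, and it is related to the distance-based rules of \citet{carmon2022} and \citet{ivgi2023}. Selecting among runs on fresh data is standard \citep{attia2024}. The control variate is that of \citet{johnson2013}. It was used to match the offline estimator for smooth losses by \citet{frostig2015}, and for non-smooth losses, including the check loss, by \citet{chen2022}. Our analysis rests on two observations. A radius rule with no statistical threshold finds the right scale without any model constant. Near $\Bbeta^*$, the control variate removes so much variance that it pays for both the condition number and the adaptation, and this requires only that the noise have no atoms.

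Section~\ref{sec:main} describes the method and states the results. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}, and Section~\ref{sec:disc} lists what remains open. The other proofs are in the appendices. Throughout, $C$ and $c$ denote positive absolute constants that may change from line to line.

\section{Online quantile regression via self-tuned sub-gradient descent}
\label{sec:main}

Let $\rho_\tau(x)=x(\tau-\II\{x<0\})$ be the check loss. The loss of one observation, a sub-gradient of it, and the excess risk are
\[
f(\Bbeta)=\rho_\tau(Y-\X^\top\Bbeta),\qquad \g(\Bbeta)=(\II\{Y<\X^\top\Bbeta\}-\tau)\X,\qquad \calE(\Bbeta)=\EE\{f(\Bbeta)-f(\Bbeta^*)\}.
\]
Since $\rho_\tau$ is $1$-Lipschitz, $\calE(\Bbeta)\le\lS{\Bbeta-\Bbeta^*}$ without any moment condition on $\xi$.

\begin{assumption}[{\it Covariates}]\label{ass:X}
The eigenvalues of $\bSigma$ lie in $[C_l,C_u]\subset(0,\infty)$. There is $K\ge1$ such that $(\EE|\X^\top\bv|^q)^{1/q}\le K\sqrt q\,\lS{\bv}$ for all $\bv\in\RR^d$ and $q\ge1$.
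\end{assumption}

\begin{assumption}[{\it Noise}]\label{ass:xi}
The conditional law of $\xi$ given $\X$ has no atoms. There are $a\in(0,1]$ and $b>0$ such that
\[
\calE(\Bbeta)\ge\min\big\{\lS{\Bbeta-\Bbeta^*}^2/b,\ a\lS{\Bbeta-\Bbeta^*}\big\}\qquad\text{for all }\Bbeta .
\]
\end{assumption}

The covariates need not be centered, so an intercept is allowed. Assumption~\ref{ass:xi} holds with $b=4b_0$ whenever there is a conditional density that is at least $1/b_0$ on a fixed neighborhood of zero. The hypotheses behind \eqref{eq:sxz} imply both assumptions with $K=1$, $a=1/4$ and $b=24b_0$. See Lemma~\ref{lem:growth} for these two facts.

Define the concentration function
\[
\omega(u)=\EE\sup_{x\in\RR}\PP(|\xi-x|\le u\mid\X).
\]
As there are no atoms, $\omega(u)\to0$ as $u\downarrow0$. Hence we can fix a number $\ell$, necessarily at least $2$, such that
\begin{equation}
2^\ell\ge\frac{K\kappa}{a\tau(1-\tau)},\qquad \omega(2^{-\ell}b)\le\frac14,\qquad \PP(|\xi|>2^\ell b)\le\frac18 .
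\label{eq:ell}
\end{equation}
Suppose, for example, that the hypotheses behind \eqref{eq:sxz} hold and that the density is also at most $1/b_1$. Then one may take $2^\ell=\max\{4\kappa/(\tau(1-\tau)),192b_0/b_1\}$. One part of our theorem also uses the small-ball condition
\begin{equation}
\PP(|\X^\top\bv|\le2^{-\ell}\lS{\bv})\le1/8\qquad\text{for all }\bv\ne\mathbf 0,
\label{eq:sb}
\end{equation}
which Gaussian covariates satisfy when $\ell\ge3$. None of these constants is known to the algorithm.

\subsection{Online Learning}
\label{sec:online}

Given an \emph{anchor} $\Balpha\in\RR^d$ and a \emph{score} $\bar\g\in\RR^d$, define the tilted loss and its sub-gradient by
\[
\tilde f(\Bbeta)=f(\Bbeta)-\inp{\g(\Balpha)-\bar\g}{\Bbeta},\qquad \tilde\g(\Bbeta)=\g(\Bbeta)-\g(\Balpha)+\bar\g .
\]
Here $f$, $\g(\Bbeta)$ and $\g(\Balpha)$ are evaluated on the same observation. The algorithm has three levels.

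\medskip\noindent{\sc Rounds}. A round has a center $\z$, a radius $R$ and $n$ fresh observations. Let $\Pi$ be the projection onto the closed Euclidean ball $B(\z,R)$. Starting at $\w_1=\z$, compute
\[
\w_{i+1}=\Pi\big(\w_i-R\,Q_i^{-1/2}\,\tilde\g_i\big),\qquad Q_i=\sum_{l\le i}\ltwo{\tilde\g_l}^2,
\]
where $\tilde\g_i$ is $\tilde\g(\w_i)$ on the $i$-th observation, and no move is made while $Q_i=0$. The next center and radius are
\begin{equation}
\z^+=\frac1n\sum_{i=1}^n\w_i,\qquad
R^+=\begin{cases}R/2&\text{if }\ltwo{\z^+-\z}\le R/2,\\ 4R&\text{otherwise.}\end{cases}
\label{eq:rule}
\end{equation}

\noindent{\sc Sweeps}. A sweep of order $J$ starts at $\z_0=\Bbeta_0$ and runs stages $j=1,\dots,J$, with
\[
n_j=2^jd,\qquad m_j=\bigg\lceil\frac{2^{J-j}}{\min\{j,J+1-j\}^2}\bigg\rceil,\qquad M_j=m_jn_j .
\]
Stage $j$ has three steps, each of which uses $M_j$ fresh observations.
\begin{enumerate}[(i)]
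\item Find an absolute residual $s$, among the values $|Y-\X^\top\z_{j-1}|$, whose rank lies in $[0.4M_j,0.6M_j]$. Compute the average $\widehat V$ of $\ltwo{\X}^2$. Set $R=2^{-j/2}s\,(d/\widehat V)^{1/2}$, or $R=0$ if $\widehat V=0$.
\item Run $m_j$ consecutive rounds of $n_j$ observations, starting from $(\z_{j-1},R)$. Call the final center $\z_j'$.
\item Let $\z_j$ be whichever of $\z_{j-1}$ and $\z_j'$ has the smaller average tilted loss, keeping $\z_{j-1}$ in a tie.
\end{enumerate}
The output is $\z_J$. A sweep uses $3\sum_jM_j\le3(\pi^2/3+2)2^Jd\le16\cdot2^Jd$ observations.

\medskip\noindent{\sc Epochs}. Epoch $k=0,1,\dots$ consists of the next $16\cdot2^kd$ observations. Put $\hBbeta^{(-1)}=\hBbeta^{(0)}=\Bbeta_0$. During epoch $k$ we compute the average $\bar\g^{(k)}$ of $\g(\hBbeta^{(k-1)})$. For $k\ge1$, the same observations also feed a sweep of order $k$ with anchor $\hBbeta^{(k-2)}$ and score $\bar\g^{(k-1)}$. Its output is $\hBbeta^{(k)}$. The estimate $\hBbeta_t$ at time $t$ is the output of the last completed epoch, or $\Bbeta_0$ if there is none.

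\medskip
Step (i) is done with the deterministic summary of \citet{greenwald2001}, which finds an element of any prescribed rank up to an error of $0.1M$ in a stream of length $M$, storing $O(\log M)$ numbers. Everything else requires a fixed number of vectors and scalars.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:X} and~\ref{ass:xi} hold, and let $\Bbeta_0\in\RR^d$, $\delta\in(0,1)$ and $t\ge1$ be arbitrary. Put
\begin{gather*}
d_\delta=d+\log(2/\delta),\qquad L=\ell+\log_2(d_\delta/d),\qquad \Lambda=\log_2\big(2+\lS{\Bbeta_0-\Bbeta^*}/b\big),\\
n_*=K^4\kappa a^{-2}(d_\delta+\log t),\qquad N=n_*\log_2^3(2n_*/d).
\end{gather*}
There are absolute constants $C,c>0$ such that the following hold with probability at least $1-\delta$.
\begin{enumerate}
\item In phase one, if $t\ge CNL^2$ and \eqref{eq:sb} holds, then
\[
\calE(\hBbeta_t)\le C\big(a^2b+2^{-ct/N}\lS{\Bbeta_0-\Bbeta^*}\big).
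\]
\item In phase two, if $t\ge CN(L^2+\Lambda)$, then
\[
\lS{\hBbeta_t-\Bbeta^*}^2\le b\,\calE(\hBbeta_t)\le CK^2\kappa L^2\,\frac{b^2d_\delta}{t}.
\]
\item In phase three, suppose that $t\ge CN(L^2+\Lambda)$ and that $t\ge(2^\ell L)^C(b/u)^2d_\delta$ for some $u\in(0,b]$ with $\omega(u)\le(2^\ell L)^{-5}$. Then
\[
\lS{\hBbeta_t-\Bbeta^*}^2\le b\,\calE(\hBbeta_t)\le CK^2\,\tau(1-\tau)\,\frac{b^2d_\delta}{t}.
\]
\end{enumerate}
\end{theorem}

The phases describe the behavior of the algorithm, which never has to detect them. Since $\omega(u)\to0$, phase three covers all sufficiently large $t$. In particular, under exactly the hypotheses behind \eqref{eq:sxz} and for all large $t$,
\[
\ltwo{\hBbeta_t-\Bbeta^*}^2\le C\,\tau(1-\tau)\,\frac{b_0^2\,d_\delta}{C_l\,t}\qquad\text{with probability at least }1-\delta .
\]
If the density is at most $1/b_1$, take $2^\ell\ge8b/b_1$ and $u=b(2^\ell L)^{-6}$. The additional requirement of phase three is then $t\ge(2^\ell L)^{C}d_\delta$. This is linear in the dimension and polynomial in the scale-free constants of the model.

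\begin{remark}[{\it The price of not knowing the constants}]
Suppose that $K$, $\kappa$, $1/a$ and $\ell$ are bounded and that $\log(t/\delta)\lesssim d$, as in \eqref{eq:sxz}. Then $L\asymp1$ and $N\asymp d$, so phases one and two recover the burn-in $O(d\Lambda)$ and the rate of \citet{shen2024}. When these constants are tracked, our burn-in has extra logarithmic factors and our phase-two bound has the extra factor $L^2$. In phase three, both $L^2$ and $\kappa$ are gone. For context, learners that keep $O(d^2)$ bits need order $d\log(1/\epsilon)$ observations to reach accuracy $\epsilon$ even in noiseless Gaussian regression \citep{openai2026}.
\end{remark}

\begin{corollary}\label{cor:uniform}
With probability at least $1-\delta$, the conclusions of Theorem~\ref{thm:main} hold simultaneously for all $t\ge2d$, provided that $d_\delta$ is replaced everywhere by $d_\delta+2\log\log_2(t/d)$.
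\end{corollary}

An iterated logarithm is unavoidable in time-uniform bounds, already for location models \citep{duchi2024}. The next result shows that phase three cannot be improved at a fixed time, even offline.

\begin{proposition}\label{prop:lower}
Let $\X\sim N(\mathbf 0,\bSigma)$, and let $\xi$ be independent of $\X$ with density $b_0^{-1}\exp\{-\rho_\tau(x)/(\tau(1-\tau)b_0)\}$. Then Assumptions~\ref{ass:X} and~\ref{ass:xi} hold with $K=1$ and $b=4eb_0$. For every $\delta\le1/8$ and every estimator $\hBbeta$ based on $t$ observations, there is a $\Bbeta^*$ such that
\[
\PP\big\{\lS{\hBbeta-\Bbeta^*}^2\ge c\,\tau(1-\tau)b^2d_\delta/t\big\}\ge\delta .
\]
\end{proposition}

\subsection{Offline Efficiency}

The doubling schedule computes its score from a constant fraction of the data, which costs a constant factor. Shorter epochs remove this loss. Let epoch $k\ge1$ now end at time $t_k=32dk^8$, and let epochs $1$ and $2$ output $\Bbeta_0$. For $2^{i^2}<k\le2^{(i+1)^2}$ with $i\ge1$, put $\pi(k)=2^{(i-1)^2}$. Epoch $k$ runs the sweep of the largest order $J$ with $16\cdot2^Jd\le t_k-t_{k-1}$. Its anchor is $\hBbeta^{(\pi(k))}$, and its score is the average of $\g(\hBbeta^{(\pi(k))})$ over the times in $(t_{\pi(k)},t_{k-1}]$. At most two such averages are in progress at once, so the order of the memory is unchanged.

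\begin{theorem}\label{thm:eff}
Consider a sequence of models that satisfy Assumptions~\ref{ass:X} and~\ref{ass:xi}, with $t/d\to\infty$, $\Lambda\le(t/d)^{1/2}$, and fixed $K,\kappa,a,\ell,\tau$. Suppose that $\xi$ has a conditional density $h(\cdot\mid\X)$ with Lipschitz constant $A/b^2$, where $A$ is fixed. Let $\bH=\EE\{h(0\mid\X)\X\X^\top\}$. Then the estimate computed on the schedule above satisfies
\[
\bigg\|\hBbeta_t-\Bbeta^*-\bH^{-1}\frac1t\sum_{i=1}^t(\tau-\II\{\xi_i<0\})\X_i\bigg\|_{\bSigma}=o_{\PP}\big(b\sqrt{d/t}\big).
\]
\end{theorem}

This is the Bahadur expansion of the offline estimator based on all $t$ observations \citep{he2000,koenker2005}. For fixed $d$, averaged sub-gradient descent is known to have the corresponding limit law. Theorem~\ref{thm:eff} needs no stepsize and allows any $d=o(t)$.

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

The algorithm commutes with rescaling $\X$ and $Y$, so we take $b=C_l=1$. Then $\ltwo\bv\le\lS\bv\le\sqrt\kappa\ltwo\bv$, and Assumption~\ref{ass:xi} becomes
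\[
\calE(\Bbeta)\ge\phi(\lS{\Bbeta-\Bbeta^*}),\qquad \phi(x)=x\min\{x,a\}.
\]
For a fixed anchor and score, let $\Psi$ be the convex function $\EE\{\tilde f(\Bbeta)-\tilde f(\Bbeta^*)\}$ plus a constant to be chosen. We use three definitions.
\begin{itemize}
\item A round has \emph{accuracy} $\eps$ if $\Psi(\z^+)\le\min_{B(\z,R)}\Psi+\eps R$.
\item A comparison of $\z$ and $\z'$ in step (iii) has \emph{accuracy} $\eps$ if the average of $\tilde f(\z)-\tilde f(\z')$ is within $\eps\ltwo{\z-\z'}$ of $\Psi(\z)-\Psi(\z')$.
\item A convex set is \emph{$\nu$-quiet} if $\ltwo{\bar\g}^2\le4\kappa\nu$ and, at each of its points $\Bbeta$,
\[
p(\Bbeta):=\PP\big(\II\{Y<\X^\top\Bbeta\}\ne\II\{Y<\X^\top\Balpha\}\big)\le\nu^2 .
\]
\end{itemize}
Lemma~\ref{lem:acc} shows that working in a $\nu$-quiet set improves the accuracy by the factor $\sqrt\nu$.

\subsection{The radius rule}

The first lemma is deterministic.

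\begin{lemma}\label{lem:rule}
Let $\Psi$ be convex, let $\Bbeta^\circ\in\RR^d$, and let $\eps,r>0$. Assume that
\begin{equation}
\Psi(\Bbeta)-\Psi(\Bbeta^\circ)\ge12\eps\ltwo{\Bbeta-\Bbeta^\circ}\qquad\text{whenever }\ltwo{\Bbeta-\Bbeta^\circ}\ge r .
\label{eq:slope}
\end{equation}
Run $m$ rounds, starting with radius $R_1>0$ and a center at distance $D_1$ from $\Bbeta^\circ$. Put $\bar R=\max\{D_1,R_1,r\}$. Suppose that each round whose ball lies in $B(\Bbeta^\circ,65\bar R)$ has accuracy $\eps$. Then the balls of all rounds lie there. If moreover
\begin{equation}
m\ge8+2\log_2\big(\bar R/\min\{R_1,r\}\big),
\label{eq:m}
\end{equation}
then the final center $\z'$ satisfies $\Psi(\z')\le\Psi(\Bbeta^\circ)+48\eps r$.
\end{lemma}

\begin{proof}
Put $E=\Psi-\Psi(\Bbeta^\circ)$. In a given round, let $D$ and $D^+$ be the distances from $\z$ and $\z^+$ to $\Bbeta^\circ$. Call the round \emph{short} if $\ltwo{\z^+-\z}\le R/2$, and \emph{long} otherwise. A round of accuracy $\eps$ has two properties.
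\begin{enumerate}[(F1)]
\item If $D+\max\{r,R/12\}\le R/2$, then the round is short.
\item If the round is short, then $D^+\le\max\{r,R/12\}$ and $E(\z^+)\le\eps\max\{R,2r\}$.
\end{enumerate}
For (F1), the ball contains $\Bbeta^\circ$, so $E(\z^+)\le\eps R$. Then \eqref{eq:slope} gives $D^+\le\max\{r,R/12\}$, and the triangle inequality applies. For (F2), move from $\z^+$ towards $\Bbeta^\circ$ by the distance $\min\{R/2,D^+\}$. The new point is in the ball, and by convexity $E$ has decreased by at least $\min\{1,R/(2D^+)\}E(\z^+)$. Hence $E(\z^+)\le\eps\max\{R,2D^+\}$. If $D^+\ge r$, this and \eqref{eq:slope} force $D^+\le R/12$. Both claims in (F2) follow.

Now consider a run of long rounds that starts at distance $D_*$. Each round moves the center by at most its radius, and the radii grow by the factor $4$. So each round of the run, and the round after it, has $D\le D_*+R/3$. By (F1), such a round is short if $R\ge12\max\{D_*,r\}$. Also, a short round of radius at least $12r$ is followed by a short round. Indeed, by (F2) the next round has $D\le R/6$ and $r\le R/6$ in terms of its own radius $R$, so (F1) applies.

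The sequence therefore begins with at most $1+\log_4(12\bar R/R_1)$ long rounds, after which the radius is at most $48\bar R$. Short rounds then follow until one of them has radius less than $12r$. This takes at most $4+\log_2(\bar R/r)$ rounds. Throughout, $R\le48\bar R$ and $D\le17\bar R$. At the end, (F2) gives $D^+\le r$ and $E(\z^+)\le12\eps r$, and the next radius is less than $6r$. The same pattern now repeats with $r$ in place of $\bar R$. Thus every later round has $R\le48r$ and $D\le17r$.

The bounds on $D$ and $R$ in a round use only the accuracy of earlier rounds. By induction, all balls lie in $B(\Bbeta^\circ,65\bar R)$ and all rounds have accuracy $\eps$. Under \eqref{eq:m}, the first cycle ends within $m$ rounds. In each later round, the ball contains $\z+\lambda(\Bbeta^\circ-\z)$ with $\lambda=R/(48r)\le1$. Therefore $E(\z^+)\le(1-\lambda)E(\z)+48\lambda\eps r$, which preserves the bound $E\le48\eps r$.
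\end{proof}

\subsection{One sweep}

Fix $y\ge1$ and an order $J$. Put $T=2^Jd$ and $\bar d=d+y$, and let
\[
n_\circ=K^4\kappa a^{-2}(\bar d+J),\qquad N_\circ=n_\circ\log_2^3(2n_\circ/d).
\]
In the next proposition, $L$ is any number with $L\ge\ell$ and $2^L\ge\bar d/d$, and $C_0$ is any given absolute constant.

\begin{proposition}\label{prop:sweep}
Fix an anchor and a score with $\ltwo{\bar\g}^2\le4\kappa$. Suppose that some $\Bbeta^\circ$ with $\lS{\Bbeta^\circ-\Bbeta^*}\le1$ satisfies
\begin{equation}
\Psi(\Bbeta)\ge\tfrac12\phi(\ltwo{\Bbeta-\Bbeta^\circ})\ \text{ for all }\Bbeta,\qquad \psi:=\Psi(\Bbeta^\circ)\le C_0K^2\bar d/T .
\label{eq:abs}
\end{equation}
Fix $\nu\in[2^{-3L},1]$. With probability at least $1-e^{-y}$, a sweep of order $J$ has the following properties.
\begin{enumerate}[(a)]
\item If $T\ge CN_\circ L^2$ and \eqref{eq:sb} holds, then $\Psi(\z_J)\le C\{a^2+2^{-cT/N_\circ}\Psi(\Bbeta_0)\}$.
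\item If $T\ge CN_\circ\{L^2+\log_2(2+\Psi(\Bbeta_0))\}$, then $\Psi(\z_J)\le CK^2\kappa L^2\bar d/T$.
\item Assume the condition in (b). If also $\nu T\ge CL^2\bar d$ and the ball $\calB=B\big(\Bbeta^\circ,(2^\ell L)^{C}\sqrt{\bar d/T}\big)$ is $\nu$-quiet, then $\Psi(\z_J)\le C(\psi+\nu K^2\kappa L^2\bar d/T)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $1\le j\le J$ define
\[
y_j=y+J-j+3,\qquad \eps_j=C_1K\sqrt{\kappa(d+y_j)/n_j},\qquad r_j=48\eps_j .
\]
Here $C_1\ge1$ is at least the constant of Lemma~\ref{lem:acc}, and is so large that $\psi\le r_j^2/4$ for all $j$. Note that $r_j\ge2^{-j/2}$ and $r_j/2\le r_{j+1}\le r_j/\sqrt2$.

Two stages play a special role. Let $j_1$ be the first index with $n_{j_1}\ge C_2n_\circ$. We take $C_2$ so large that, for every $j$, we have $C_1K\sqrt{\kappa(d+y_j)/n_{j_1}}\le a/48$ and $n_{j_1}$ is large enough for Lemmas~\ref{lem:acc} (with $\nu=1$) and~\ref{lem:scale} at level $y_j$. Then $r_j\le a$ for $j\ge j_1$. Also $j_1\le C\log_2(2n_\circ/d)$, and so
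\begin{equation}
m_{j_1}\ge T/(n_{j_1}j_1^2)\ge c\,j_1T/N_\circ .
\label{eq:mj1}
\end{equation}
Next, let $i_*\ge0$ be the least integer such that $2^i\ge C_3L(i+1)^3$ for all $i\ge i_*$, where $C_3$ is fixed below. Put $j_2=J-i_*$. We have $2^{i_*}(i_*+1)\le CL^2$. Hence
\begin{equation}
r_{j_2}^2\le CK^2\kappa L^2\bar d/T,\qquad m_j\ge C_3L(J-j+1)\quad\text{for }j\le j_2 .
\label{eq:j2}
\end{equation}
All three parts assume $T\ge CN_\circ L^2$. This ensures that $j_1<j_2$, and that $M_j\ge T/j_1^2\ge n_{j_1}$ for $j<j_1$.

\medskip\noindent{\sc The good event}. We apply Lemmas~\ref{lem:acc} and~\ref{lem:scale} at level $y_j$ in stage $j$, each time conditionally on the past. They give the following.
\begin{enumerate}[(E1)]
\item For $j<j_1$, the comparison has accuracy $a/48$. For $j\ge j_1$, the comparison and all rounds have accuracy $\eps_j$.
\item For $j\ge j_1$, write $D=\ltwo{\z_{j-1}-\Bbeta^\circ}$. The initial radius satisfies $2^{-C\ell}\le2^{j/2}R\le2^{C\ell}(1+D)$. Under \eqref{eq:sb}, the lower bound improves to $2^{-C\ell}(1+D)$.
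\item Under the hypotheses of (c), let $j\ge j_2$. Each round whose ball lies in $\calB$, and each comparison of two points of $\calB$, has accuracy $\sqrt\nu\,\eps_j$.
\end{enumerate}
In (E3), the requirement $\nu n_j\ge y_j$ follows from $\nu T\ge CL^2\bar d$. Stage $j$ involves at most $2m_j+3\le5\cdot2^{J-j}$ events. The total failure probability is thus at most $5e^{-y-3}\sum_{i\ge0}(2/e)^i\le e^{-y}$. The rest of the proof is deterministic.

\medskip\noindent{\sc Two consequences of growth}. First, suppose that $48\eps\le\min\{r,a\}$ and $\psi\le\phi(r)/4$. Then \eqref{eq:abs} implies \eqref{eq:slope}. So if the rounds of stage $j$ have accuracy $\eps$ and $m_j$ satisfies \eqref{eq:m}, Lemma~\ref{lem:rule} gives
\begin{equation}
\Psi(\z_j')\le\psi+48\eps r\le2\phi(r).
\label{eq:cand}
\end{equation}
Second, for $0<r\le a$ put $\Psi_r=\max\{\Psi,2r^2\}$. By \eqref{eq:abs},
\begin{equation}
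\ltwo{\Bbeta-\Bbeta^\circ}\le2\Psi_r(\Bbeta)/r\qquad\text{for all }\Bbeta .
\label{eq:dist}
\end{equation}
Let the comparison in stage $j$ have accuracy $\eps\le r/8$. If it selects the point with the larger value of $\Psi$, then the two points are within $4\Psi_r(\z_j)/r$ of each other, by \eqref{eq:dist}. In either case,
\begin{equation}
\Psi_r(\z_j)\le(1-4\eps/r)^{-1}\min\{\Psi_r(\z_{j-1}),\Psi_r(\z_j')\}.
\label{eq:comp}
\end{equation}
Suppose that the comparison in stage $j_0$, and each later comparison that changes the current point, has accuracy $2^{-(j-j_0)/2}r/48$, where $j$ is its stage. Since $\prod_{i\ge0}(1-2^{-i/2}/12)^{-1}\le3/2$, we then have
\begin{equation}
\Psi_r(\z_j)\le\tfrac32\Psi_r(\z_{j_0}')\qquad\text{for all }j\ge j_0 .
\label{eq:keep}
\end{equation}
Finally, (E1), \eqref{eq:comp} and \eqref{eq:dist} with $r=a$ show that stage $j_1$ starts at a distance
\begin{equation}
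D\le2^{j_1+1}\Psi_a(\Bbeta_0)/a .
\label{eq:start}
\end{equation}

\medskip\noindent{\sc First Phase Analysis}. In stage $j_1$, write $m=m_{j_1}$ and take $\eps=\eps_{j_1}$ and $r=\max\{a,2^{-m/4}(1+D)\}$. By (E2) and \eqref{eq:sb},
\[
\bar R\le2^{C\ell}(1+D),\qquad \min\{R,r\}\ge2^{-C\ell-j_1-m/4}(1+D).
\]
So \eqref{eq:m} holds once $m\ge C(\ell+j_1)$, and \eqref{eq:mj1} guarantees this. We may also assume that $2^{-m/8}\le2^{-j_1-2}a$. Now \eqref{eq:cand} and \eqref{eq:start} give
\[
\Psi(\z_{j_1}')\le2ar\le5a^2+2^{-m/8}\Psi(\Bbeta_0).
\]
Part (a) follows from \eqref{eq:mj1} and from \eqref{eq:keep} applied with $j_0=j_1$ and $r=a$.

\medskip\noindent{\sc Second Phase Analysis}. We show by induction that $\Psi(\z_j')\le2r_j^2$ for $j_1\le j\le j_2$. In stage $j$ we use $\eps=\eps_j$ and $r=r_j$. For $j=j_1$, (E2) and \eqref{eq:start} give
\[
\log_2(\bar R/\min\{R,r\})\le C\{\ell+j_1+\log_2(2+\Psi(\Bbeta_0))\}.
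\]
Hence \eqref{eq:m} follows from \eqref{eq:mj1}, and \eqref{eq:cand} gives the claim.

Suppose that the claim holds for $j-1$. Then \eqref{eq:keep} gives $\Psi(\z_{j-1})\le3r_{j-1}^2$. By \eqref{eq:dist}, $D\le6r_{j-1}\le\min\{6,12r_j\}$. We also have $1\le2^{j/2}r_j\le2^{CL}(J-j+1)$. Therefore (E2) and $\nu\ge2^{-3L}$ imply
\begin{equation}
\bar R\le2^{C\ell}r_j,\qquad 8+2\log_2\frac{\bar R}{\min\{R,\sqrt\nu\,r_j\}}\le C_3L(J-j+1),
\label{eq:range}
\end{equation}
where we now fix $C_3$ large enough. It does not depend on $i_*$. By \eqref{eq:j2}, condition \eqref{eq:m} holds, and \eqref{eq:cand} completes the induction. Applying \eqref{eq:keep} with $j_0=j_2$ gives $\Psi(\z_j)\le3r_{j_2}^2$ for all $j\ge j_2$. With \eqref{eq:j2}, this proves (b).

\medskip\noindent{\sc Third Phase Analysis}. We revisit stage $j_2$ with
\[
\eps=\sqrt\nu\,\eps_{j_2},\qquad r=\max\{\sqrt\nu\,r_{j_2},2\sqrt\psi\}\le r_{j_2}.
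\]
By \eqref{eq:range} and \eqref{eq:j2}, we have $B(\Bbeta^\circ,65\bar R)\subset\calB$ once the exponent in the definition of $\calB$ is large enough. So (E3) supplies the hypothesis of Lemma~\ref{lem:rule}, and \eqref{eq:range} gives \eqref{eq:m}. Thus $\z_{j_2}'\in\calB$ and $\Psi(\z_{j_2}')\le2r^2$.

By the second phase analysis and \eqref{eq:dist}, every $\z_j$ with $j\ge j_2-1$ lies within $12r_{j_2}$ of $\Bbeta^\circ$, and hence in $\calB$. So the comparison in stage $j_2$, and each later comparison that changes the current point, involves two points of $\calB$. By (E3), its accuracy is $\sqrt\nu\,\eps_j\le2^{-(j-j_2)/2}r/48$. Now \eqref{eq:keep} gives $\Psi(\z_J)\le3r^2\le3\nu r_{j_2}^2+12\psi$, which proves (c).
\end{proof}

\subsection{Completion of the proof}

Let $k$ be the last epoch completed by time $t$, and put $J=k$ and $T=2^kd$. Then $16T\le t<64T$. We may assume that $k\ge3$, since all three parts require $t\ge Cd$. Take $y=\log(8/\delta)$. Then $\bar d\le2d_\delta$ and $N_\circ\le CN$, and the number $L$ of the theorem is admissible in Proposition~\ref{prop:sweep}.

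\medskip\noindent{\sc Step 1: the tilted risk}. Let $\Balpha$ and $\bar\g$ be the anchor and score used in epoch $k$. Put $\e=\bar\g-\EE\g(\Balpha)$, where the expectation is over a fresh observation, and let $\epsilon=\lSi\e$. The score averages at least $T$ observations that are independent of $\Balpha$. By \eqref{eq:score} with $\nu=1$, outside an event of probability $e^{-y}$,
\[
\epsilon^2\le2C_0K^2\bar d/T\le a^2/4 .
\]
This fixes $C_0$, and it holds however poor the anchor is. Since $\EE\g(\Bbeta^*)=\mathbf 0$, the Cauchy--Schwarz inequality gives
\begin{equation}
\kappa^{-1/2}\ltwo{\bar\g}\le\lSi{\bar\g}\le\sqrt{p(\Bbeta^*)}+\epsilon\le2 .
\label{eq:gbar}
\end{equation}
Choose the additive constant in $\Psi$ so that
\[
\Psi(\Bbeta)=\calE(\Bbeta)+\inp{\e}{\Bbeta-\Bbeta^*}+\epsilon^2/2 .
\]
For all $x\ge0$ we have $\epsilon x\le\phi(x)/2+\epsilon^2/2$, as one sees by treating $x\le a$ and $x>a$ separately. Hence $\Psi\ge\calE/2$. Thus \eqref{eq:abs} holds with $\Bbeta^\circ=\Bbeta^*$ and $\psi=\epsilon^2/2$. Also $\Psi(\Bbeta_0)\le2\lS{\Bbeta_0-\Bbeta^*}+a^2$.

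\medskip\noindent{\sc Step 2: parts 1 and 2}. The observations of epoch $k$ are independent of $(\Balpha,\bar\g)$. Parts (a) and (b) of Proposition~\ref{prop:sweep}, together with $\calE\le2\Psi$, give the bounds on $\calE(\hBbeta_t)$ in parts 1 and 2. In part 2, the condition $t\ge CNL^2$ ensures that $\calE(\hBbeta_t)\le a^2$. Assumption~\ref{ass:xi} then gives $\lS{\hBbeta_t-\Bbeta^*}^2\le\calE(\hBbeta_t)$.

\medskip\noindent{\sc Step 3: part 3}. Put $\nu=\tau(1-\tau)/(\kappa L^2)$. Then $\nu\ge2^{-\ell}L^{-2}\ge2^{-3L}$, and $\omega(u)\le\nu^2/2$. Apply Steps 1 and 2 to epoch $k-2$, whose output is $\Balpha$. They show that $\Balpha$, like every point of $\calB$, is within $\bSigma$-distance $\sigma=(2^\ell L)^C\sqrt{\bar d/T}$ of $\Bbeta^*$. If the two indicators in the definition of $p(\Bbeta)$ differ, then $\xi$ lies between $\X^\top(\Bbeta-\Bbeta^*)$ and $\X^\top(\Balpha-\Bbeta^*)$. By Chebyshev's inequality,
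\[
p(\Bbeta)\le\omega(u)+2\sigma^2/u^2\le\nu^2\qquad\text{for all }\Bbeta\in\calB,
\]
provided that the exponent in the condition on $t$ in part 3 is large enough. As $u\le1$, that condition also gives $\nu T\ge CL^2\bar d$ and $\epsilon^2\le\nu$. Then \eqref{eq:gbar} yields $\ltwo{\bar\g}^2\le\kappa(\nu+\epsilon)^2\le4\kappa\nu$, so $\calB$ is $\nu$-quiet.

It remains to sharpen the bound on $\psi$. Write $\g(\Balpha)=\chi^*\X+\chi'\X$, where
\[
\chi^*=\II\{\xi<0\}-\tau,\qquad \chi'=\II\{Y<\X^\top\Balpha\}-\II\{\xi<0\}.
\]
Split $\e=\e^*+\e'$ accordingly. We have $\EE\chi'^2=p(\Bbeta^*)\le\nu^2$. Apply \eqref{eq:score} to $\e^*$ with the parameter $\tau(1-\tau)$, and to $\e'$ with the parameter $\nu$. Since $\bar d/T\le\nu\le\tau(1-\tau)$, this gives $\psi\le CK^2\tau(1-\tau)\bar d/T$. By Proposition~\ref{prop:sweep}(c),
\[
\calE(\hBbeta_t)\le C\big(\psi+\nu K^2\kappa L^2\bar d/T\big)\le CK^2\tau(1-\tau)\,d_\delta/t .
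\]
We have used six events: four for scores and two for sweeps. Each fails with probability at most $\delta/8$. This proves Theorem~\ref{thm:main}.\qed

\section{Discussions}
\label{sec:disc}

Once the burn-in has passed, neither the memory constraint nor ignorance of the model constants affects the rate of online quantile regression. We have not proved that the bound of phase three holds from the start of phase two. In between, our bound carries the factor $\kappa L^2$. The length of this interval depends on $\omega$, and we bound it polynomially only under a quantitative condition such as a bounded density. We do not know whether these features are necessary with nearly linear memory.

Theorems~\ref{thm:main} and~\ref{thm:eff} use different time grids, and it would be good to have both guarantees for one sequence of estimates. We have not treated heavy-tailed covariates or dependent data. The constants have not been optimized, and we report no numerical experiments.

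\appendix

\section{Proofs of the Remaining Results}

\subsection{Proof of Corollary~\ref{cor:uniform}}

The estimate $\hBbeta_t$ and the events in Section~\ref{sec:proof} depend on $t$ only through the last completed epoch $k$. For epoch $k\ge1$, use the confidence parameter $\delta_k=\delta/(k+1)^2$. These parameters sum to less than $\delta$. Since $t\ge16\cdot2^kd$, we have $d_{\delta_k}\le d_\delta+2\log\log_2(t/d)$. Increasing $d_\delta$ only strengthens the hypotheses of Theorem~\ref{thm:main} and weakens its conclusions, so a union bound finishes the proof.\qed

\subsection{Proof of Proposition~\ref{prop:lower}}

The density puts mass $\tau$ on the negative half-line. It is at most $1/b_0$, and it is at least $1/(eb_0)$ for $|x|\le\tau(1-\tau)b_0$. So Lemma~\ref{lem:growth} gives $b=4eb_0$. Put $\sigma^2=\tau(1-\tau)b_0^2$. The Kullback--Leibler divergence between the density and its shift by $x$ is
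\[
\frac{\EE\{\rho_\tau(\xi-x)-\rho_\tau(\xi)\}}{\tau(1-\tau)b_0}\le\frac{x^2}{2\sigma^2}.
\]
The divergence between the laws of $t$ observations under $\Bbeta$ and $\Bbeta'$ is therefore at most $t\lS{\Bbeta-\Bbeta'}^2/(2\sigma^2)$. We now use two standard inequalities \citep[Chapter~2]{tsybakov2009}.

Take two parameters with $\lS{\Bbeta-\Bbeta'}^2=2\sigma^2t^{-1}\log(1/(4\delta))$. The two error probabilities of any test sum to at least $\frac12e^{-\mathrm{KL}}\ge2\delta$. So under one of the two parameters, the estimation error is at least $\lS{\Bbeta-\Bbeta'}/2$ with probability at least $\delta$. Note that $\log(1/(4\delta))\ge\frac14\log(2/\delta)$.

For $d\ge2$, put $\varrho^2=\sigma^2d/(8t)$. A $\bSigma$-ball of radius $\varrho$ contains $2^d$ points at mutual distances at least $\varrho/2$. Their pairwise divergences are at most $d/4$. By Fano's inequality, under one of them the error is at least $\varrho/4$ with probability at least $1-(d/4+\log2)/(d\log2)\ge1/8$. The larger of the two lower bounds gives the claim. For $d=1$, the first bound suffices.\qed

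\subsection{Proof of Theorem~\ref{thm:eff}}

Normalize $b=C_l=1$. Let $k$ be the last completed epoch, so that $t/d\asymp k^8$, $k\to\infty$ and $\Lambda=O(k^4)$. The definition of $\pi$ gives $\pi(k)/k\to0$ and $\pi(k)=k^{1-o(1)}$. Take $y=\log k$ and $L=\ell+\log_2(k\bar d/d)$. In epochs $k$ and $\pi(k)$ we have $T=dk^{7+o(1)}$, while $L$, $\bar d/d$ and $N_\circ/d$ are all $k^{o(1)}$. The score of epoch $k$ averages $n=(1-o(1))t$ observations. The statements below hold with probability tending to one.

Steps 1 and 2 of Section~\ref{sec:proof} use only that the score averages at least $T$ observations made after the anchor is fixed, and that the sweep uses later observations. They therefore apply to epoch $\pi(k)$. Together with \eqref{eq:score}, they show that the anchor and score of epoch $k$ satisfy
\[
\lS{\Balpha-\Bbeta^*}\le k^{-7/2+o(1)},\qquad \epsilon=\lSi\e\le k^{-4+o(1)} .
\]
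The Hessian of $\calE$ at $\Bbeta$ is $\EE\{h(\X^\top(\Bbeta-\Bbeta^*)\mid\X)\X\X^\top\}$. By H\"older's inequality,
\begin{equation}
\big\|\bSigma^{-1/2}\{\nabla^2\calE(\Bbeta)-\bH\}\bSigma^{-1/2}\big\|_{\rm op}\le CAK^3\lS{\Bbeta-\Bbeta^*}.
\label{eq:hess}
\end{equation}
Assumption~\ref{ass:xi} forces $\bH\succeq2\bSigma$. After decreasing $a$ to a smaller constant and enlarging $\ell$ accordingly, we thus have $\nabla^2\calE(\Bbeta)\succeq\bSigma$ whenever $\lS{\Bbeta-\Bbeta^*}\le2a$.

Let $\Bbeta^\circ$ minimize the coercive convex function $\Phi(\Bbeta)=\calE(\Bbeta)+\inp{\e}{\Bbeta-\Bbeta^*}$. From $\Phi(\Bbeta^\circ)\le0$ and $\epsilon<a$ we get $\lS{\Bbeta^\circ-\Bbeta^*}\le\epsilon$. Put $\Psi=\Phi-\Phi(\Bbeta^\circ)$. The Hessian bound and convexity give $\Psi(\Bbeta)\ge\frac12\phi(\lS{\Bbeta-\Bbeta^\circ})$. So \eqref{eq:abs} holds with $\psi=0$. Also $\Psi(\Bbeta_0)\le2\lS{\Bbeta_0-\Bbeta^*}+\epsilon^2$.

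An $A$-Lipschitz density is bounded by $\sqrt A$. Hence $p(\Bbeta)\le\sqrt A\lS{\Bbeta-\Balpha}\le k^{-7/2+o(1)}$, both on $\calB$ and at $\Bbeta^*$. With \eqref{eq:gbar}, this shows that $\calB$ is $\nu$-quiet for $\nu=k^{-3/2}$. The other conditions of Proposition~\ref{prop:sweep}(c) hold for large $k$. It gives $\Psi(\hBbeta_t)\le k^{-17/2+o(1)}$, and therefore
\[
\lS{\hBbeta_t-\Bbeta^\circ}=o(k^{-4}).
\]
Since $\nabla\calE(\Bbeta^\circ)=-\e$, inequality \eqref{eq:hess} gives $\lSi{\bH(\Bbeta^\circ-\Bbeta^*)+\e}=O(\epsilon^2)=o(k^{-4})$. Split $\e=\e^*+\e'$ as in Step 3. By \eqref{eq:score}, $\lSi{\e'}\le k^{-19/4+o(1)}$. Finally, $\e^*$ averages $\chi_i^*\X_i$ over a deterministic set of $n$ of the first $t$ times, so
\[
\EE\bigg\|\e^*-\frac1t\sum_{i=1}^t\chi_i^*\X_i\bigg\|_{\bSigma^{-1}}^2=\tau(1-\tau)\,d\Big(\frac1n-\frac1t\Big)=o(d/t).
\]
Combine these four bounds, using $\lS{\bH^{-1}\bv}\le\lSi\bv/2$ and $k^{-4}\asymp\sqrt{d/t}$.\qed

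\section{Technical Lemmas}

\begin{lemma}\label{lem:growth}
Let Assumption~\ref{ass:X} hold, and suppose that $\xi$ has a conditional density that is at least $1/b_0$ on $[-r_0,r_0]$. Then Assumption~\ref{ass:xi} holds with $b=4b_0$ and $a=r_0/(24K^2b_0)$. If in addition $\X\sim N(\mathbf 0,\bSigma)$ and $r_0\ge8\gamma$, where $\gamma=\EE|\xi|$, it holds with $b=24b_0$ and $a=1/4$.
\end{lemma}

\begin{proof}
Put $U=\X^\top(\Bbeta-\Bbeta^*)$ and $\sigma^2=\EE U^2$. Since $\EE U^4\le16K^4\sigma^4$, we have $\EE U^2\II\{|U|\le6K^2\sigma\}\ge\sigma^2/2$. Therefore
\[
\calE(\Bbeta)=\EE\int_0^U\{\PP(\xi\le x\mid\X)-\tau\}\,dx\ge\frac{\EE\min\{U^2,r_0|U|\}}{2b_0}\ge\frac1{4b_0}\min\Big\{\sigma^2,\frac{r_0\sigma}{6K^2}\Big\}.
\]
This is the first claim, and $a\le1$ because $r_0\le b_0$. In the Gaussian case $K=1$, so the display gives $\calE\ge\sigma^2/(24b_0)$ for $\sigma\le8\gamma$. For $\sigma>8\gamma$ we argue as in \citet{shen2024}. Subadditivity of $\rho_\tau$ gives $\calE\ge\EE\rho_\tau(-U)-\EE|\xi|=\sigma/\sqrt{2\pi}-\gamma\ge\sigma/4$.
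\end{proof}

The remaining lemmas use the normalization $b=C_l=1$, and $y\ge1$ is arbitrary. We need Bernstein's inequality in the following form. Let $Z_1,\dots,Z_n$ be adapted to a filtration $(\calF_i)$, with $\EE(|Z_i|^q\mid\calF_{i-1})\le\nu(Bq)^q$ for all integers $q\ge2$. Then, with probability at least $1-e^{-y}$,
\begin{equation}
\Big|\sum_{i=1}^n\{Z_i-\EE(Z_i\mid\calF_{i-1})\}\Big|\le CB(\sqrt{n\nu y}+y).
\label{eq:bern}
\end{equation}
This follows by applying the moment generating function bound of \citet[Theorem~2.10]{blm2013} conditionally on $\calF_{i-1}$. A fixed number of such events can be combined by multiplying $y$ by a constant, and we do so without comment.

\begin{lemma}\label{lem:mom}
Let $\chi$ be a function of $(\X,Y)$ with $|\chi|\le1$ and $\EE\chi^2\le\nu^2$. For all $q\ge1$,
\begin{equation}
\EE|\chi\X^\top\bv|^q\le\nu(2qK\lS\bv)^q,\qquad \EE(\chi^2\ltwo\X^2)^q\le\nu(4qK^2\operatorname{tr}\bSigma)^q .
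\label{eq:mom}
\end{equation}
For $n$ independent observations, with probability at least $1-e^{-y}$,
\begin{equation}
\bigg\|\frac1n\sum_{i=1}^n\chi_i\X_i-\EE\chi\X\bigg\|_{\bSigma^{-1}}\le CK\bigg(\sqrt{\frac{\nu(d+y)}n}+\frac{d+y}n\bigg).
\label{eq:score}
\end{equation}
The last bound also holds for $\chi=\II\{\xi<0\}-\tau$ with $\nu=\tau(1-\tau)$.
\end{lemma}

\begin{proof}
Both inequalities in \eqref{eq:mom} follow from the Cauchy--Schwarz inequality and Assumption~\ref{ass:X}. For the second, Minkowski's inequality over the coordinates gives $(\EE\ltwo\X^{4q})^{1/(2q)}\le4qK^2\operatorname{tr}\bSigma$. For $\chi=\II\{\xi<0\}-\tau$ and $q\ge2$, we have $\EE(|\chi|^q\mid\X)\le\tau(1-\tau)$, so the first inequality holds with $\nu=\tau(1-\tau)$. To get \eqref{eq:score}, apply \eqref{eq:bern} at level $y+d\log5$ to each point of a $1/2$-net of the $\bSigma$-unit sphere with at most $5^d$ points.
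\end{proof}

\begin{lemma}\label{lem:acc}
Let $\nu\in(0,1]$ and $\nu n\ge y$. Consider a round with $n$ observations whose ball is $\nu$-quiet, or a comparison on $n$ observations of two points in a $\nu$-quiet convex set. With probability at least $1-e^{-y}$, it has accuracy $CK\sqrt{\nu\kappa(d+y)/n}$.
\end{lemma}

\begin{proof}
Write $\tilde\g(\Bbeta)=\chi(\Bbeta)\X+\bar\g$, where $\chi(\Bbeta)=\II\{Y<\X^\top\Bbeta\}-\II\{Y<\X^\top\Balpha\}$. On the quiet set, $\EE\chi(\Bbeta)^2=p(\Bbeta)\le\nu^2$.

For a round, let $\w^*$ minimize $\Psi$ on $B(\z,R)$, and put $\eta_i=RQ_i^{-1/2}$. Projection does not increase distances. So, omitting the steps with $Q_i=0$,
\begin{align*}
\sum_i\inp{\tilde\g_i}{\w_i-\w^*}&\le\sum_i\frac{\ltwo{\w_i-\w^*}^2-\ltwo{\w_{i+1}-\w^*}^2}{2\eta_i}+\sum_i\frac{\eta_i}2\ltwo{\tilde\g_i}^2\\
&\le\frac{2R^2}{\eta_n}+R\sqrt{Q_n}=3R\sqrt{Q_n}.
\end{align*}
The conditional mean of $\tilde\g_i$ is a sub-gradient of $\Psi$ at $\w_i$. With $Z_i=\chi_i(\w_i)\X_i^\top(\w_i-\w^*)$, convexity therefore gives
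\[
n\{\Psi(\z^+)-\Psi(\w^*)\}\le3R\sqrt{Q_n}-\sum_i\{Z_i-\EE(Z_i\mid\calF_{i-1})\}.
\]
We have $\lS{\w_i-\w^*}\le2R\sqrt\kappa$. By \eqref{eq:mom}, \eqref{eq:bern} and $\nu n\ge y$, the last sum is at most $CKR\sqrt{\kappa n\nu y}$ in absolute value. The same inequalities and $\operatorname{tr}\bSigma\le\kappa d$ give
\[
Q_n\le2\sum_i\chi_i(\w_i)^2\ltwo{\X_i}^2+8n\kappa\nu\le CK^2\kappa d\,n\nu .
\]
This proves the claim for a round.

For a comparison, write $\tilde f(\z)-\tilde f(\z')=\chi\X^\top(\z-\z')+\inp{\bar\g}{\z-\z'}$, where $\chi=\int_0^1\chi(\z'+\theta(\z-\z'))\,d\theta$. Jensen's inequality gives $\EE\chi^2\le\nu^2$. Now apply \eqref{eq:mom} and \eqref{eq:bern}.
\end{proof}

\begin{lemma}\label{lem:scale}
Let $\lS{\Bbeta^\circ-\Bbeta^*}\le1$, fix $\z$, and put $D=\ltwo{\z-\Bbeta^\circ}$. Compute $s$ and $\widehat V$ at $\z$ as in step (i), from $n\ge CK^4y$ observations. With probability at least $1-e^{-y}$,
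\[
2^{-C\ell}\le s\,(d/\widehat V)^{1/2}\le2^{C\ell}(1+D).
\]
Under \eqref{eq:sb}, the lower bound can be replaced by $2^{-C\ell}(1+D)$.
\end{lemma}

\begin{proof}
Put $\sigma=\lS{\z-\Bbeta^*}$, so that $D-1\le\sigma\le\sqrt\kappa D+1$. Let $W=|\xi-\X^\top(\z-\Bbeta^*)|$. By \eqref{eq:ell} and Chebyshev's inequality,
\[
\PP(W\le2^{-\ell})\le1/4,\qquad \PP(W>2^\ell+3\sigma)\le1/8+1/9<1/4 .
\]
Hoeffding's inequality gives $2^{-\ell}\le s\le2^\ell+3\sigma$, except with probability $2e^{-cn}$.

Suppose that \eqref{eq:sb} holds and $\sigma\ge2^{2\ell+1}$. If $W\le2^{-\ell-1}\sigma$, then $|\xi|>2^\ell$ or $|\X^\top(\z-\Bbeta^*)|\le2^{-\ell}\sigma$. Hence $\PP(W\le2^{-\ell-1}\sigma)\le1/4$, and Hoeffding's inequality applies again. So under \eqref{eq:sb}, for every value of $\sigma$, we have $s\ge2^{-3\ell-1}\max\{1,\sigma\}\ge2^{-3\ell-1}(1+D)/3$, except with probability $2e^{-cn}$.

Finally, let $Z=\ltwo\X^2$. By \eqref{eq:mom}, $\EE Z^2\le64K^4(\EE Z)^2$. Using $e^{-x}\le1-x+x^2/2$ for $x\ge0$ in Chernoff's bound gives
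\[
\PP(\widehat V\le\EE Z/2)\le\exp\{-n(\EE Z)^2/(8\EE Z^2)\}\le e^{-cn/K^4}.
\]
Also, \eqref{eq:mom} and \eqref{eq:bern} give $\widehat V\le CK^2\EE Z$. Since $d\le\EE Z\le\kappa d$ and $K\kappa\le2^\ell$, the claims follow.
\end{proof}

\end{document}
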